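# In-Medium Pion Properties beyond the Linear Density Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The axial and pseudoscalar two-point functions of cold symmetric nuclear matter are reduced to one tensor, which we evaluate in two regimes. In chiral perturbation theory we obtain it through two loops at nonzero three-momentum and pion mass. This gives the ratio of the space-like and time-like decay constants beyond linear density. Near the chiral limit we obtain it to all orders in the density, assuming a normal Fermi liquid. The Gell-Mann–Oakes–Renner relation then holds at every density, its first correction is a calculable width, and Lorentz invariance ties the time-like and space-like parameters to Fermi-surface amplitudes. For a massless pion, two low-density statements depend on the order of limits. Pion dominance of the condensate sum rule fails at order $\rho^{4/3}$, and the pion velocity acquires an additional term linear in $\rho$. Both coefficients are given in closed form.

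---

In matter at rest, a pion of energy $\omega$ and momentum $\vec k$ couples to the axial current $A^a_\mu=\bar q\gamma_\mu\gamma_5\frac{\tau^a}{2}q$ and the pseudoscalar density $P^a=\bar q i\gamma_5\tau^aq$ through three constants,

$$
\langle\tilde0|A^{a\mu}|\pi^b\rangle=i\delta^{ab}(f_t\,\omega,\ f_s\vec k),\qquad 
\langle\tilde0|P^a|\pi^b\rangle=\delta^{ab}G_\pi^* .\tag{1}
$$

Here $|\tilde0\rangle$ is homogeneous, isospin-symmetric matter of density $\rho=2k_F^3/3\pi^2$. As usual, clustering and pairing are ignored. We set $m_u=m_d=m_q$ and $\Sigma=-\langle\tilde0|\bar uu+\bar dd|\tilde0\rangle$, while $f$, $g_A$, $m_\pi$ and the nucleon mass $M$ are vacuum values. We take $\vec k=k\hat z$ and write $w=\omega/k$.

Kirchbach and Wirzba [1], building on [2], extracted these constants from the $AA$, $AP$ and $PP$ correlators in the mean field approximation. They obtained the Gell-Mann–Oakes–Renner (GOR) relation $f_t^2m_\pi^{*2}=m_q\Sigma$ and independent time-like and space-like parameters. The leading chiral order was completed in [3], and nucleon–nucleon forces preserve the GOR relation at that order [4]. Two-loop calculations [5–7] reach $\rho^{4/3}$, but to our knowledge only for time-like quantities. Jido, Hatsuda and Kunihiro [8] showed that at any density the chiral-limit condensate $\Sigma$ is the sum of ${\rm Re}\,f_tG^*$ over all gapless modes. They determined the pion's share to linear order in $\rho$.

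We extend the two-loop calculation to moving pions in Eqs. (8) and (11). The all-density results are Eqs. (16)–(23), and their low-density consequences are Eqs. (24) and (29).

The three correlators contain only one independent tensor. Couple sources $a_\mu$ and $j$ to $A^{3\mu}$ and $P^3$. To second order, a chiral rotation by an angle $\alpha(x)$ gives for the generating functional

$$
Z[a,j]=Z[a-\partial\alpha,\ j-m_q\alpha]+\Sigma\int d^4x\,\big(j\alpha-\tfrac12m_q\alpha^2\big).\tag{2}
$$

The choice $\alpha=j/m_q$ shows that $T_{AA}$ fixes the other two correlators. Equation (2) is solved by the stationary value, with respect to a chiral angle $\theta$, of

$$
\int d^4x\,\big(\tfrac12b_\mu F^{\mu\nu}b_\nu-\tfrac12m_q\Sigma\,\theta^2+\Sigma j\theta\big),\qquad b_\mu=a_\mu-\partial_\mu\theta .\tag{3}
$$

The kernel $F^{\mu\nu}(\omega,\vec k)$ is symmetric by time reversal. With $D=m_q\Sigma-k_\mu F^{\mu\nu}k_\nu$ one finds

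$$
T_{PP}=\frac{\Sigma^2}{D},\qquad T_{AP}^\mu=\frac{i\Sigma\,(Fk)^\mu}{D},\qquad T_{AA}^{\mu\nu}=F^{\mu\nu}+\frac{(Fk)^\mu(Fk)^\nu}{D}.\tag{4}
$$

No generality is lost, since the last relation is inverted by $F=T-(Tk)(Tk)/(m_q\Sigma+kTk)$ with $T=T_{AA}$. In particular, $F$ does not depend on a choice of pion field.

We first compute $F$ in the standard counting [3], $\omega\sim k\sim m_\pi\sim k_F\sim Q$, omitting the density-independent vacuum corrections. Through order $Q^3$, the $c_i$ vertices and the forward nucleon Born graphs give

$$
bF_{\rm tree}b=(f^2+2c_3\rho)\,b_\mu b^\mu+2c_2\rho\,b_0^2-\epsilon\Big(b_0^2-\frac{2b_0\,\vec b\cdot\vec k}{\omega}+\frac{\vec b^{\,2}k^2}{\omega^2}\Big),\qquad \epsilon=\frac{g_A^2\rho}{4M}.\tag{5}
$$

For $\epsilon=0$ this is the result of [1]. Tree graphs contribute nothing at order $Q^4$, because crossing and Fermi averaging make them even in the momenta. The remaining graphs at this order have one pion line and static nucleons.

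To sum them we expand in the pion fluctuation $\xi^c$ around the background $(\theta,a_\mu)$ [9]. The lowest-order lagrangian gives the following nucleon hamiltonian and fluctuation masses:

$$
\begin{aligned}
H&=\frac{g_A}{2}\,\vec\sigma\cdot\vec b\,\tau^3+\frac1{2f}\big(g_A\,\vec\sigma\cdot\nabla\xi^c\,\tau^c+b_0\,\varepsilon^{3cd}\xi^c\tau^d\big),\\
m_c^2&=m_\pi^2\big(1-\tfrac12\theta^2+j\theta/m_q\big)+(1-\delta_{c3})\,b_\mu b^\mu .
\end{aligned}\tag{6}
$$

For static nucleons the first term of $H$ is removed by the local rotation $e^{-i\Lambda}$, where $\dot\Lambda=\frac12g_A\vec\sigma\cdot\vec b\,\tau^3$. Each pion vertex $V$ then becomes $V+i[\Lambda,V]-\frac12[\Lambda,[\Lambda,V]]$. The vertex that absorbs $b$ and emits a pion of momentum $\vec l$ is

$$
V_1^c=\frac1{2f}\Big[\varepsilon^{3cd}\tau^d\Big(b_0-\frac{g_A^2}{\omega}\,\vec b\cdot\vec l\Big)-\delta^{c3}\,\frac{g_A^2}{\omega}\,\vec\sigma\cdot(\vec b\times\vec l)\Big].\tag{7}
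$$

At coincident points the density matrix of the Fermi sea is a multiple of unity. Hartree terms, tadpoles on the nucleon line and first-order four-nucleon contact terms therefore do not contribute. A traceless one-body operator $V$ has the correlation function $\frac14\rho\,S(q)\,{\rm tr}\,VV^\dagger$. Here $S(q)=3q/4k_F-q^3/16k_F^3$ for $q<2k_F$, and $S=1$ otherwise.

Integrating out $\xi$ leaves three terms of second order in $b$. They come from the square of $V_1$, from the double commutator multiplied by the unperturbed vertex, and from the mass shift. The commutator of $\Lambda$ with the $b_0$ vertex gives a term odd in $\vec q$, which drops out. With $\vec l=\vec q+\vec k$, the result is

$$
\begin{aligned}
bF_{\rm loop}b=\frac{\rho}{4f^2}\int\!\frac{d^3q}{(2\pi)^3}\,S(q)\bigg[&\frac{2(\omega b_0-g_A^2\,\vec b\cdot\vec l)^2+g_A^4(\vec b\times\vec l)^2}{\omega^2\,(l^2+m_\pi^2-\omega^2-i0)}\\
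&-g_A^4\,\frac{2(\vec b\cdot\vec q)^2+(\vec b\times\vec q)^2}{\omega^2\,(q^2+m_\pi^2)}-\frac{2g_A^2q^2\,b_\mu b^\mu}{(q^2+m_\pi^2)^2}\bigg].
\end{aligned}\tag{8}
$$

The integrals are finite in dimensional regularization. The $\theta$-dependent mass shift has the form required by (3) and yields the known condensate [10],

$$
\frac{\Sigma}{\Sigma_{\rm vac}}=1+\frac{4c_1\rho}{f^2}-\frac{3g_A^2\rho}{8f^4}\int\!\frac{d^3q}{(2\pi)^3}\frac{q^2S(q)}{(q^2+m_\pi^2)^2}.\tag{9}
$$

Equations (4), (5), (8) and (9) give the density dependence of all three correlators through two loops. At $\vec k=0$ and $\omega=m_\pi$, the terms proportional to $S-1$ reproduce the self-energies in Eqs. (49)–(51) of [6].

To extract $f_s$ we need the elementary integral

$$
\begin{gathered}
-\frac\rho4\int\!\frac{d^3q}{(2\pi)^3}\frac{S(q)}{q^2+m_\pi^2}=I\,\Phi\Big(\frac{m_\pi}{2k_F}\Big),\qquad I=\frac{k_F^4}{16\pi^4},\\
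\Phi(y)=1+\tfrac83y\arctan y-\tfrac23y^2+\tfrac23y^2(3+y^2)\ln(1+y^{-2}).
\end{gathered}\tag{10}
$$

By (4), $f_s/f_t=w\,(Fk)^z/(Fk)^0$ at the pole. For $k\to0$ this becomes $(wF^{0z}-F^{zz})/F^{00}$, and the last term of (8) cancels in the ratio. On shell, the other two terms contribute $-2I$ to $f^2F^{00}$, $-\frac23g_A^2I$ to $f^2wF^{0z}$, and $-\frac43g_A^4I\Phi$ to $f^2F^{zz}$. For the second of these we used that $\partial_z(q_z/q^2)$ has angular average $1/3q^2$. Hence

$$
\frac{f_s}{f_t}=1-\frac{2c_2\rho}{f^2}+\frac{k_F^4}{16\pi^4f^4}\Big[2-\frac23g_A^2+\frac43g_A^4\,\Phi\Big(\frac{m_\pi}{2k_F}\Big)\Big].\tag{11}
$$

For $c_2=3.3\ {\rm GeV}^{-1}$, $g_A=1.27$, $f=92.4$ MeV and $m_\pi=138$ MeV, the two corrections at half of saturation density are about $-0.47$ and $+0.12$.

For later use, take $m_\pi=0$ and $\omega,k\ll k_F$. Expanding (8), and using the angular average $4/15q^2$ of $\partial_z^2(q_z^2/q^2)$, we get

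$$
\begin{aligned}
F^{00}&=f^2+2(c_2+c_3)\rho-\epsilon+2(g_A^2-1)\,I/f^2,\qquad F^{0z}=-B/w,\\
F^{zz}&=-f^2-2c_3\rho-(2g_A^2+\tfrac43g_A^4)\,I/f^2-C/w^2,
\end{aligned}\tag{12}
$$

$$
B=\epsilon+\frac{2g_A^2I}{3f^2},\qquad C=\epsilon+\frac{2g_A^4I}{15f^2}.\tag{13}
$$

A dispersion relation checks these coefficients. On the light cone, the loop part of $kFk/\omega^2$ is $-(2-\frac43g_A^2+\frac{22}{15}g_A^4)I/f^2$. The same value follows from $\frac2\pi\rho f^2\int d\omega\,\omega^{-2}\int d\sigma\,(S-1)$, with the elastic cross section $d\sigma/d\Omega=\omega^2[2(1-g_A^2\cos\vartheta)^2+g_A^4\sin^2\vartheta]/64\pi^2f^4$.

We now drop the density expansion. *We assume that the matter is a stable normal Fermi liquid, that $\Sigma\ne0$ in the chiral limit, and that pions and nucleon quasiparticles are its only low-energy degrees of freedom.* The small scale is now $Q\sim\omega\sim k\sim m_\pi^*$, taken far below the Fermi energy. We use Landau's theory as applied to pions by Migdal [11], in its relativistic form [12], with the noncentral couplings discussed in [13].

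After a chiral rotation by $\theta$, the quasiparticles couple to the background through $b_\mu$. The only other linear coupling is to $j-m_q\theta$. Parity and time reversal require a derivative in that coupling, so it is suppressed by $Q^2$ relative to $b_\mu$. The energy density, from which $A^\mu=-\partial\mathcal E/\partial b_\mu$, is thus

$$
\mathcal E=\mathcal E_0-\tfrac12F_t^2b_0^2+\tfrac12F_s^2\vec b^{\,2}+\int\!\frac{d^3p}{(2\pi)^3}\,{\rm tr}\,\delta n\,\big(\varepsilon_p-g^\mu b_\mu-c^{\mu\nu}b_\mu b_\nu\big)+O(\delta n^2).\tag{14}
$$

On the Fermi surface $\varepsilon_p=\mu$, including the rest mass. There symmetry requires

$$
g^0=g_5\,\vec\sigma\cdot\hat p\,\frac{\tau^3}2,\qquad 
\vec g=\big[g_T\vec\sigma+(g_L-g_T)\,\hat p\,(\vec\sigma\cdot\hat p)\big]\frac{\tau^3}2,\qquad 
\tfrac14{\rm tr}\,c^{0i}=c_2^*\,\frac{p^i}{\mu}.\tag{15}
$$

The coefficients are functions of $\rho$, on which we make no approximation.

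Let $v_F$ be the Fermi velocity and $N_0=2k_F^2/\pi^2v_F$. For matrix functions on the Fermi surface define $(Y,Y')=\frac14\int\frac{d\Omega}{4\pi}{\rm tr}\,Y^\dagger Y'$. Write $\delta n=\delta(\varepsilon_p-\mu)\,\nu$, and let $(K-1)\nu$ be the energy shift due to the Landau interaction. This interaction includes all tensor terms. It excludes direct pion exchange, which is restored by varying $\theta$. Stability implies $K>0$.

The collisionless kinetic equation reads $w\nu=v_F\hat p_z(K\nu-g^\mu b_\mu)$. Introduce $\phi^\mu=K^{-1/2}g^\mu$ and the self-adjoint operator $X=v_FK^{1/2}\hat p_zK^{1/2}$. The solution is $K^{1/2}\nu=X(X-w)^{-1}\phi^\mu b_\mu$. Inserting it into the current $N_0(g^\mu,\nu)$ gives, at any density and for any $w$,

$$
F^{\mu\nu}={\rm diag}\,(F_t^2,-F_s^2,-F_s^2,-F_s^2)+N_0\Big(\phi^\mu,\frac{X}{X-w-i0}\,\phi^\nu\Big)\tag{16}
$$

to leading order in $Q$.

The corrections are counted as follows. A closed quasiparticle loop with $n$ soft legs scales as $Q^{2-n}$, and each leg carries a field of order $Q$. The loop therefore counts as a vertex of order $Q^2$. Weinberg's argument [14] then suppresses soft boson loops by $Q^2$, up to logarithms. Collisions with hard momentum transfer enter earlier, at relative order $Q$, and we compute their effect at $\vec k=0$.

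There the second term of (16) vanishes. A field $b_0(t)$ shifts the energy of each quasiparticle in proportion to its axial charge $\pm g_5/2$. Absorbing these shifts into phases multiplies each collision amplitude by $\exp(-i\Delta\int b_0\,dt)$, where $\Delta$ is the change of axial charge in the collision. The amplitude for absorbing one quantum is therefore $b_0\Delta/\omega$ times the on-shell collision amplitude, as in the two-pair spin response [13]. All other contributions lack the factor $1/\omega$.

Let $W$ be $2\pi$ times the squared collision amplitude, summed over four Fermi-surface states with momentum conservation. Let $\overline{\Delta^2}\le4g_5^2$ be the mean of $\Delta^2$ with this weight. The energy phase space is $\omega^3/6$ for absorption, and $\omega^2/2$ for the decay of a quasiparticle of excitation energy $\omega$ and width $\Gamma_N(\omega)$. With the symmetry factors, the golden rule gives

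$$
2\,{\rm Im}F^{00}=\frac{W}{4}\,\frac{\overline{\Delta^2}}{\omega^2}\,\frac{\omega^3}6,\qquad N_0\Gamma_N(\omega)=\frac W2\,\frac{\omega^2}2 .\tag{17}
$$

Solving $D=0$ for $\omega=m_\pi^*-\frac i2\Gamma_\pi$ and taking the residue in (4), we obtain

$$
|f_t|^2m_\pi^{*2}=m_q\Sigma,\qquad |f_t|=F_t,\qquad \Gamma_\pi=\frac{N_0\overline{\Delta^2}}{12F_t^2}\,\Gamma_N(m_\pi^*).\tag{18}
$$

The first two relations have relative corrections of order $m_q$, up to logarithms. Thus the GOR relation survives at every density, although the pion lies in a gapless continuum. The only effect on the pole position of relative order $\sqrt{m_q}$ is the width.

In the static limit $w=0$, Eq. (16) gives a second GOR relation for the space-like mass $m_{\rm sp}$, defined by $D\propto k^2+m_{\rm sp}^2$. It also gives the axial charge susceptibility $\chi_A=F^{00}(w=0)$:

$$
F_0^2m_{\rm sp}^2=m_q\Sigma,\qquad F_0^2=F_s^2-N_0\|\phi^z\|^2,\qquad \chi_A=F_t^2+\frac{N_0g_5^2}{4(1+G_-)}.\tag{19}
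$$

Here $1+G_-$ is the eigenvalue of $K$ on $\vec\sigma\cdot\hat p\,\tau^3$, the only isovector $0^-$ deformation of the Fermi surface.

Lorentz invariance relates $F_t$ to $F_s$. Set $m_q=0$ and consider the source-free state with $\theta=-b_\mu x^\mu$ and $\delta n=0$. Its momentum density and energy flux are Landau's expressions [12] plus the canonical contributions of $\theta$:

$$
T^{0i}=\int\!\frac{d^3p}{(2\pi)^3}\,{\rm tr}\,n\,p^i+A^0b^i,\qquad T^{i0}=\int\!\frac{d^3p}{(2\pi)^3}\,{\rm tr}\,n\,\frac{\partial}{\partial p^i}\frac{\varepsilon^2}{2}+A^ib^0 .
$$

Here $\varepsilon$ is the bracket in (14), $A^0=F_t^2b^0$ and $A^i=F_s^2b^i$. The first integral vanishes, and the second is a surface term. By (15), the part of $\frac18{\rm tr}\,\varepsilon^2$ that is odd in $\hat p$ equals $(2c_2^*k_F-\frac14g_5g_L)\,b_0\,\vec b\cdot\hat p$. The symmetry $T^{0i}=T^{i0}$ therefore requires

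$$
F_t^2-F_s^2=\rho\Big(2c_2^*-\frac{g_5\,g_L}{4k_F}\Big).\tag{20}
$$

This is the analogue of Landau's effective mass relation. The splitting is fixed at every density by amplitudes on the Fermi surface. For free nucleons, with $g_5=g_Ak_F/M$ and $g_L=g_A$, it equals $2c_2\rho-\epsilon$, as in (5).

Consider next a moving pion at $m_q=0$. Put $h=\phi^z-X\phi^0$, so that $w\phi^0-\phi^z=-(X-w)\phi^0-h$. Under $\hat p\to-\hat p$, both $X$ and $\phi^0$ are odd while $h$ is even. Equation (16) then gives

$$
\begin{aligned}
kFk/k^2&=F_t^2w^2-F_0^2-N_0w^2\big(h,(w^2-X^2)^{-1}h\big),\\
(Fk)^0/\omega&=F_t^2+N_0\big(X\phi^0,(w^2-X^2)^{-1}h\big).
\end{aligned}\tag{21}
$$

Suppose the pion velocity $u$ exceeds all particle–hole velocities, $u>\|X\|$, as it does at low density. Then

$$
F_t^2u^2=F_0^2+N_0\Big(h,\frac{u^2}{u^2-X^2}\,h\Big)\ \ge\ F_0^2+N_0\|h\|^2 .\tag{22}
$$

The mean field correlators obey $u=m_\pi^*/m_{\rm sp}$ and $u^2=F_0^2/\chi_A$, relations also known for thermal pions [15,16]. In a cold Fermi liquid with $h\neq0$, both become strict lower bounds on $u$.

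The residue of $T^0_{AP}$ gives the pion's share of the sum rule of [8] at any such density:

$$
Z_\pi\equiv\frac{f_tG_\pi^*}{\Sigma}=\frac{F_t^2+N_0\big(X\phi^0,(u^2-X^2)^{-1}h\big)}{F_t^2+N_0\big\|X(u^2-X^2)^{-1}h\big\|^2}.\tag{23}
$$

To expand this at low density, note that for $w\gg v_F$ the tensor (16) has the $w$ dependence of (12), with

$$
B=N_0(X\phi^0,\phi^z)=\frac{\rho\,g_5g_L}{4k_F},\qquad C=N_0\|X\phi^z\|^2 .
$$

We take the singlet and triplet scattering lengths $a_{\rm s}$, $a_{\rm t}$ to be finite in the chiral limit. The low-momentum $NN$ amplitude $\mathcal T$ is then bounded, and each power of it in a Fermi-surface quantity costs a factor $N_0\propto k_F$.

Through order $k_F^4$, $B$ and $C$ thus come from the free and first-order graphs, which are those of (5) and (8). Their nucleon denominators $\omega-\vec v\cdot\vec k$ can be expanded whenever $w\gg v_F$, so (13) also holds below the Fermi energy. As a check, the exchange self-energy of (6) gives directly $g_5=g_Ak_F/M+g_Ak_F^2/4\pi^2f^2$. This contains the soft-pion exchange charge of [17] and reproduces $B$.

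Since $u^2=1+O(\rho)$, as shown below, Eq. (23) reduces to $1+(B-C)/f^2$. Up to logarithms in the remainder,

$$
Z_\pi=1+\frac{g_A^2(5-g_A^2)}{120\pi^4}\,\frac{k_F^4}{f^4}+O(k_F^5).\tag{24}
$$

Pion dominance was expected in [6] to hold below order $\rho^2$. If $k\to0$ precedes $m_q\to0$, it in fact holds at all densities, since $F^{00}$ is then constant. If the chiral limit comes first, it fails at order $\rho^{4/3}$.

The velocity changes at a still lower order. At fixed occupation numbers, a constant $\vec b=b\hat z$ shifts the nucleon energies by $\frac12g_Ab\,\sigma_z\tau^3$. This alters the denominators of the second-order interaction energy. Expanding them to order $b^2$, and writing $\eta$ for the sum of $\sigma_z\tau^3$ over the two nucleons, we find

$$
\delta F_s^2=-\frac{g_A^2}{8}\int d\Gamma\,\frac{{\rm tr}\,|[\mathcal T,\eta]|^2}{E^3},\qquad d\Gamma=\frac{d^3p_1d^3p_2d^3p_3}{(2\pi)^9}\,n_1n_2(1-n_3)(1-n_4).\tag{25}
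$$

Here $\mathcal T$ is antisymmetrized and $E$ is the two-particle–two-hole energy. This is a multipair susceptibility of the kind studied in [13]. The integral converges and scales as $k_F^3$, so it is *linear* in the density. Higher powers of $\mathcal T$ start at $k_F^4$. The corresponding term in $F_t^2$ carries an extra factor $v_F^2$.

At threshold, $\mathcal T$ consists of the $s$-wave terms and the Born term of the $1/r^3$ tensor force, as for dipolar scattering [18]. Define $a_\pi=g_A^2M/16\pi f^2$ and $Y=\vec\sigma_1\cdot\hat q\;\vec\sigma_2\cdot\hat q-\frac13\vec\sigma_1\cdot\vec\sigma_2$. Let $Y'$ be the same operator for the exchange momentum $\vec q\,'$, and put $z=\hat q\cdot\hat q'$. With projectors $\Pi_{ST}$ on spin and isospin,

$$
\frac{M}{4\pi}\mathcal T=2a_{\rm s}\Pi_{01}+2a_{\rm t}\Pi_{10}+3a_\pi(Y+Y')\Pi_{10}-a_\pi(Y-Y')\Pi_{11}.
$$

Under the integral we may average $\eta$ over the nine SU(4) generators $\sigma_i\tau^a$, and central and tensor parts then do not interfere. On the six antisymmetric states $\eta$ connects $\Pi_{01}$ with $\Pi_{10}$ and has ${\rm tr}\,\eta^2=8$, which fixes the central part.

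The operators $Y\Pi_{10}$ and $Y\Pi_{11}$ belong to the representations $\mathbf{20'}$ and $\mathbf{84}$, with Casimir values $C_2=6$ and $10$. The double commutator summed over all fifteen generators equals $8C_2$, of which spin supplies $24$ and isospin nothing. The sum over the nine generators therefore has eigenvalues $24$ and $56$. Using ${\rm tr}_{\rm spin}YY'=4(z^2-\frac13)$, we obtain

$$
\begin{aligned}
\Big(\frac M{4\pi}\Big)^2{\rm tr}\,|[\mathcal T,\eta]|^2&\to32(a_{\rm t}-a_{\rm s})^2+a_\pi^2\Big[24\big(\tfrac83+8z^2\big)+\tfrac{56}3\big(8-8z^2\big)\Big]\\
&=32(a_{\rm t}-a_{\rm s})^2+\tfrac{128}3\,a_\pi^2\,(5+z^2).
\end{aligned}\tag{26}
$$

Two phase-space integrals remain. In units of $k_F$, let $2s$ be the total momentum and $t,t'$ the initial and final relative momenta. Put $r^2=1-s^2$, $e=r^2-t^2$ and $e'=t'^2-r^2$. The allowed fractions of solid angle are $U/2st$ and $U'/2st'$, where $U=\min(e,2st)$ and $U'=\min(e',2st')$. One partial integration in each of $e$ and $e'$ gives

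$$
\int\frac{d\Gamma}{E^3}=\frac{M^3k_F^3}{16\pi^6}\int_0^1\!ds\!\int\!\frac{UU'\,de\,de'}{(e+e')^3}=\frac{M^3k_F^3}{32\pi^6}\int_0^1\!ds\!\int\!\frac{dU\,dU'}{e+e'} .
$$

Splitting the ranges at $t=1-s$ and $t'=1+s$, the inner integral becomes

$$
4s\,(\ln s+r\,{\rm artanh}\,r)-4s^2\sum_{n\ {\rm odd}}\frac1{n^2}\Big(\frac{1-s}{1+s}\Big)^n .
$$

The first term integrates to $\frac43\ln2-\frac13$. The sum has derivative $\ln s/(1-s^2)$, so the second term integrates by parts to $\frac13-\frac{\pi^2}{18}$. Thus

$$
\int\frac{d\Gamma}{E^3}=\frac{M^3k_F^3}{576\pi^6}\,\ell_1,\qquad \ell_1=24\ln2-\pi^2 .\tag{27}
$$

Since $\vec q\cdot\vec q\,'=ME$, the $z^2$ term is the second-order exchange integral of the electron gas. Onsager, Mittag and Stephen [19] evaluated that energy as $(\frac13\ln2-\frac{3}{2\pi^2}\zeta(3))$ Ry per electron. In our notation their result reads

$$
\int d\Gamma\,\frac{z^2}{E^3}=\int\frac{M^2\,d\Gamma}{q^2q'^2E}=\frac{M^3k_F^3}{576\pi^6}\,\ell_2,\qquad \ell_2=2\pi^2\ln2-9\zeta(3).\tag{28}
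$$

To linear order in $\rho$, the pole condition is $F_t^2u^2=F_s^2-2B+C$ with $B=C=\epsilon$. Combining (5) with (25)–(28), we arrive at

$$
u^2=1-\frac{2(c_2+\kappa)\rho}{f^2}+o(\rho),\qquad 
\kappa=\frac{g_A^2M}{12\pi^2}\Big[\ell_1(a_{\rm t}-a_{\rm s})^2+\frac43(5\ell_1+\ell_2)\,a_\pi^2\Big].\tag{29}
$$

The results of [1–3] correspond to $\kappa=0$. Neither term in $\kappa$ is negative. With physical values standing in for the chiral-limit constants, the tensor term alone is about $7.8\ {\rm GeV}^{-1}$, more than twice $c_2$.

There is no conflict with the low-density theorem at fixed $\omega$. At finite frequency, $E^{-3}$ in (25) becomes $1/E(E^2-\omega^2)$, and the term is of order $\rho^2$ once $\omega$ is well above the Fermi energy. The Goldstone velocity is defined by $\omega\to0$ at fixed density, and the two limits do not commute.

Two nuclear observables discussed in [1] connect to these results. The induced pseudoscalar coupling follows from the total field acting on a nucleon, $b_\mu=a_\mu+k_\mu(kFa)/D$. Equation (8) supplies its pion-pole factor through two loops for time-like and space-like transfer with $\omega\gg v_Fk$, without any choice of pion field. The enhanced axial charge seen in first-forbidden decays corresponds to $g_5$. By (19) and (20), the same quantity controls $\chi_A-F_t^2$ and enters the splitting $F_t^2-F_s^2$.

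The two sets of results have different ranges. Equations (8) and (11) apply at the physical pion mass, within the chiral expansion. Equations (16)–(23) need no expansion in density or interaction strength. They do require a normal Fermi liquid and a pion mass small compared with the Fermi energy. Together with (24) and (29), they are constraints that any description of such matter must satisfy in its chiral limit.
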